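\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
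\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\bcap}{\operatorname{cap}_{\partial\Omega}}

\title[The Hopf lemma at every boundary point]{The Hopf lemma for the Schr\"odinger operator at every boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(u\) solve the Dirichlet problem for \(-\Delta u + Vu = f\) in a smooth bounded domain \(\Omega\), where \(V \in L^1_\loc(\Omega)\) and \(f \in L^\infty(\Omega)\) are nonnegative and \(f \not\equiv 0\). Ponce and Wilmet decided the validity of the Hopf lemma at the boundary points where the normal derivative is assumed to exist and to equal the Poisson integral of \(-\Delta u\). We treat all boundary points. Every \(a \in \partial\Omega\) is a Lebesgue point of \(\nabla u\), and the value of \(\nabla u\) at \(a\) is nonzero exactly when \(-\Delta v + Vv = 0\) is solvable with boundary datum \(\delta_a\). The difference quotient along the normal is asymptotically the Poisson integral times a local factor independent of \(f\). This gives necessary and sufficient conditions for the classical Hopf lemma and for each of the two assumptions. The first assumption implies the second outside a set of zero \(W^{1,2}(\partial\Omega)\) capacity, hence everywhere in dimension two, and every set of zero capacity is exceptional for some \(V\). We also characterize the measures on \(\partial\Omega\) with respect to which both assumptions hold almost everywhere for all \(V\).
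\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout the paper, \(\Omega \subset \R^N\) is a smooth bounded domain with \(N \ge 2\), \(d\) is the distance to \(\partial\Omega\), and \(n\) is the inward unit normal. For \(a \in \partial\Omega\) we write \(a_t \defeq a + t\,n(a)\). We consider the Dirichlet problem
\begin{equation}
\label{eq:dp}
\begin{dcases}
\begin{aligned}
-\Delta u + Vu &= f && \text{in \(\Omega\),}\\
u &= 0 && \text{on \(\partial\Omega\),}
\end{aligned}
\end{dcases}
\end{equation}
with \(f \in L^\infty(\Omega)\). Our only hypothesis on the potential is
\[
\boxed{0 \le V \in L^1_\loc(\Omega).}
\]
The solution of \eqref{eq:dp} is the unique \(u \in W^{1,2}_0(\Omega) \cap L^2(\Omega; V\dd x)\) that verifies the equation in the sense of distributions. Its precise representative \(\hat u\) is defined everywhere in \(\Omega\). For bounded \(V\) and \(f \ge 0\), \(f \not\equiv 0\), the Hopf lemma asserts that the classical normal derivative
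\[
\frac{\partial \hat u}{\partial n}(a) = \lim_{t \downarrow 0} \frac{\hat u(a_t)}{t}
\]
is positive at every \(a \in \partial\Omega\). In that case it coincides with
\begin{equation}
\label{eq:ell}
\ell_u(a) \defeq \int_\Omega K(a,y)\,(-\Delta u(y)) \dd y,
\end{equation}
where \(K\) is the Poisson kernel of the Laplacian in \(\Omega\).

For a general potential, Ponce and Wilmet~\cite{PW} consider two subsets of \(\partial\Omega\). The first one, \(\Sigma\), consists of the points \(a\) for which
\begin{equation}
\label{eq:dirac}
\begin{dcases}
\begin{aligned}
-\Delta v + Vv &= 0 && \text{in \(\Omega\),}\\
v &= \delta_a && \text{on \(\partial\Omega\),}
\end{aligned}
\end{dcases}
\end{equation}
has no distributional solution. Such a solution is a function \(v \in L^1(\Omega)\) with \(Vvd \in L^1(\Omega)\) and \(\int_\Omega v(-\Delta\zeta + V\zeta) = \partial\zeta(a)/\partial n\) for all \(\zeta \in C^\infty(\overline\Omega)\) vanishing on \(\partial\Omega\). The second one, \(\cN\), consists of the points where the solution \(\zeta_1\) of \eqref{eq:dp} with \(f \equiv 1\) has a classical normal derivative \emph{and} this derivative equals \(\ell_{\zeta_1}(a)\). Theorems~1 and~2 in \cite{PW} state that any other datum \(f \ge 0\), \(f \not\equiv 0\), yields the same set \(\cN\), and that
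\begin{equation}
\label{eq:PW}
\text{for \(a \in \cN\):}\qquad \frac{\partial \hat u}{\partial n}(a) > 0 \iff a \notin \Sigma.
\end{equation}
These theorems do not say which points belong to \(\cN\), how large \(\cN\) is, or what happens outside \(\cN\). The related Hopf lemmas of Orsina and Ponce~\cite{OP} and of Ponce and Wilmet~\cite{PW2} concern the distributional normal derivative and hold almost everywhere. The set \(\Sigma\) had been studied by V\'eron and Yarur~\cite{VY} for locally bounded potentials, and by Ancona~\cite{Ancona}, who described it by an integral test when \(V \le C/d^2\).

Our aim is to answer these three questions about \(\cN\). We first show that the restriction \(a \in \cN\) disappears from \eqref{eq:PW} when the gradient is evaluated at the boundary in the same way as \(u\) is evaluated in \(\Omega\), namely by averages.

\begin{theorem}
\label{thm:everywhere}
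Let \(u\) be the solution of \eqref{eq:dp} with \(f \in L^\infty(\Omega)\). For every \(a \in \partial\Omega\), the integral \eqref{eq:ell} converges absolutely and
\begin{equation}
\label{eq:lebesgue}
\lim_{r \downarrow 0} \fint_{\Omega \cap B_r(a)} \abs[\big]{\nabla u - \ell_u(a)\,n(a)}^2 \dd x = 0.
\end{equation}
If \(f \ge 0\) and \(f \not\equiv 0\), then \(\ell_u(a) = \limsup_{x \to a} \hat u(x)/d(x)\) and
\[
\ell_u(a) > 0 \quad\text{if and only if}\quad a \notin \Sigma.
\]
\end{theorem}

The classical difference quotient is also sensitive to concentrations of \(V\) near the normal segment. Their effect is measured by the following quantities.

\begin{definition}
For \(x \in \Omega\), let \(D_x \defeq B_{d(x)/2}(x)\) and let \(w_x\) be the variational solution of \(-\Delta w + Vw = 0\) in \(D_x\) with \(w = 1\) on \(\partial D_x\). The \emph{local factor} of \(V\) at \(x\) is
\[
\omega(x) \defeq \widehat{w_x}(x) \in [0,1].
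\]
Denoting by \(\lambda(x,r)\) the lowest Neumann eigenvalue of \(-\Delta + V\) in \(B_r(x)\), we also set
\[
\Lambda(x) \defeq \int_0^{d(x)/2} \lambda(x,r)\, r \dd r \in [0,\infty].
\]
\end{definition}

\begin{theorem}
\label{thm:factor}
Let \(u\) be the solution of \eqref{eq:dp} with \(f \in L^\infty(\Omega)\). For every \(a \in \partial\Omega\),
\begin{equation}
\label{eq:factor}
\frac{\hat u(a_t)}{t} = \omega(a_t)\,\ell_u(a) + o(1) \quad \text{as \(t \downarrow 0\).}
\end{equation}
If \(a \notin \Sigma\) and \(t_j \downarrow 0\), then \(\omega(a_{t_j}) \to 1\) if and only if \(\Lambda(a_{t_j}) \to 0\).
\end{theorem}

The next statement is an immediate consequence of Theorems~\ref{thm:everywhere} and~\ref{thm:factor}. It contains the two theorems of \cite{PW} recalled above.

\begin{corollary}
\label{cor:classical}
Assume that \(f \ge 0\) and \(f \not\equiv 0\). For every \(a \in \partial\Omega\):
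\begin{enumerate}[(i)]
\item \(\liminf_{t \downarrow 0} \hat u(a_t)/t > 0\) if and only if \(a \notin \Sigma\) and \(\liminf_{t \downarrow 0}\omega(a_t) > 0\);
\item \(\partial\hat u(a)/\partial n\) exists if and only if \(a \in \Sigma\) or \(\omega(a_t)\) has a limit as \(t \downarrow 0\);
\item \(\partial\hat u(a)/\partial n\) exists and equals \(\ell_u(a)\) if and only if \(a \in \Sigma\) or \(\Lambda(a_t) \to 0\). In particular,
\[
\cN = \Sigma \cup \Bigl\{a \in \partial\Omega : \lim_{t \downarrow 0} \int_0^{t/2} \lambda(a_t,r)\,r \dd r = 0\Bigr\}.
\]
\end{enumerate}
\end{corollary}

One would like to delete the Poisson formula from the definition of \(\cN\), and so have \eqref{eq:PW} wherever the normal derivative exists. By \eqref{eq:factor}, the obstruction lies in the set
\[
Z \defeq \Bigl\{a \in \partial\Omega\setminus\Sigma : \limsup_{t \downarrow 0}\omega(a_t) < 1\Bigr\}.
\]
Its size is governed by the Sobolev capacity of the \((N-1)\)-dimensional manifold \(\partial\Omega\),
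\[
\bcap(E) \defeq \inf\bigl\{\norm{\psi}_{W^{1,2}(\partial\Omega)}^2 : \text{\(\psi \ge 1\) in a neighbourhood of \(E\)}\bigr\}.
\]

\begin{theorem}
\label{thm:quasi}
For every potential \(V\), we have \(\bcap(Z) = 0\). If \(f \ge 0\), \(f \not\equiv 0\) and \(a \in \partial\Omega\setminus Z\), then
\begin{equation}
\label{eq:dini}
\limsup_{t \downarrow 0}\frac{\hat u(a_t)}{t} = \ell_u(a),
\end{equation}
and this number is positive if and only if \(a \notin \Sigma\).

Conversely, for every \(E \subset \partial\Omega\) with \(\bcap(E) = 0\) there exists a potential \(V\) such that \(\Sigma = \emptyset\), \(E \subset Z\), and every solution of \eqref{eq:dp} satisfies \(\partial\hat u/\partial n = 0\) on \(E\). When \(E\) is a countable union of compact sets, one can take \(V \in C^\infty(\Omega)\).
\end{theorem}

For \(N = 2\), only the empty set has zero capacity. The Poisson formula and the equivalence in \eqref{eq:PW} then hold at \emph{every} point where the normal derivative exists. For \(N \ge 3\), points have zero capacity and both assertions are false, even for \(V \in C^\infty(\Omega)\).

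The set where the normal derivative does not exist can be much larger than \(Z\). We identify the measures that never charge \(\partial\Omega \setminus \cN\). Given a nonnegative finite Borel measure \(\nu\) on \(\partial\Omega\), let \(H\nu(y) \defeq \int_{\partial\Omega} K(a,y)\dd\nu(a)\) be its harmonic extension. For an open set \(U \subset \R^N\) and \(F \subset U\), let \(\Capa(F;U)\) be the infimum of \(\int_U\abs{\nabla\varphi}^2\) over all \(\varphi \in W^{1,2}_0(U)\) such that \(\varphi \ge 1\) in a neighbourhood of \(F\).

\begin{theorem}
\label{thm:measures}
A nonnegative finite Borel measure \(\nu\) on \(\partial\Omega\) satisfies \(\nu(\partial\Omega\setminus\cN) = 0\) for every potential \(V\) if and only if there exist Borel sets \(A_k \subset \partial\Omega\) with \(\nu(\partial\Omega\setminus\bigcup_{k \ge 1} A_k) = 0\) and constants \(C_k, \rho_k > 0\) such that
\begin{equation}
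\label{eq:condition}
\nu(F) \le C_k\, r\, H\nu(b_r) \Capa\bigl(F; B_{2r}(b)\bigr)
\end{equation}
for all \(b \in \partial\Omega\), \(0 < r \le \rho_k\) and compact \(F \subset A_k \cap B_r(b)\). If there are no such sets, then \(\nu(\partial\Omega\setminus\cN) > 0\) for some potential \(V \in C^\infty(\Omega)\).
\end{theorem}

\begin{corollary}
\label{cor:size}
The following hold.
\begin{enumerate}[(i)]
\item For every potential, \(\cH^{N-1}(\partial\Omega\setminus\cN) = 0\). More generally, \(\nu(\partial\Omega\setminus\cN) = 0\) whenever, for some \(\alpha > N-2\),
\begin{equation}
\label{eq:decay}
\nu(B_\rho(a)) \le C(\rho/r)^\alpha\,\nu(B_r(a)) \quad\text{for \(a \in \supp\nu\) and \(0 < \rho \le r \le 1\).}
\end{equation}
This is false for \(\alpha = N-2\).
\item If \(h\) is a gauge function with \(h(r)/r^{N-1} \to \infty\) as \(r \downarrow 0\), then there exists a potential \(V \in C^\infty(\Omega)\) such that the Hausdorff measure \(\cH^h(\partial\Omega\setminus\cN)\) is positive.
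\end{enumerate}
\end{corollary}

Our starting point is classical. The behaviour of a Green potential divided by \(d\) near one boundary point goes back to Ahlfors and Heins~\cite{AH} and Na\"im~\cite{Naim}; see \cite[Chapter~9]{AG}, and Mizuta~\cite{Mizuta} for limits in the mean. Lemma~\ref{lem:green} and the planar case of Proposition~\ref{prop:quasi} belong to this theory, and the assertion on \(\cH^{N-1}\) above is in the spirit of Littlewood's radial limit theorem~\cite{Littlewood}. The quantity \(\Lambda\) is an analogue of the Wiener integral of Dal Maso and Mosco~\cite{DM}, and \eqref{eq:condition} is a capacitary inequality of Maz'ya's type~\cite{Mazya}. The properties of \eqref{eq:dirac} that we need are taken from \cite{PW,PW2}; we give no new test for membership in \(\Sigma\).

Section~\ref{sec:green} deals with Green potentials and does not involve \(V\). It is applied in Section~\ref{sec:everywhere} to prove Theorem~\ref{thm:everywhere}, together with a version for measure data. The local factor is estimated in Section~\ref{sec:local}, and Theorem~\ref{thm:factor} follows in Section~\ref{sec:factor}. Section~\ref{sec:construction} contains the construction behind all our examples. The last two sections are devoted to Theorems~\ref{thm:quasi} and~\ref{thm:measures}.

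\section{Green potentials along the normal}
\label{sec:green}

Let \(G\) be the Green function of \(-\Delta\) in \(\Omega\). For a nonnegative Borel measure (or function) \(\mu\) on \(\Omega\), we write
\[
G\mu(x) = \int_\Omega G(x,y)\dd\mu(y) \quad\text{and}\quad K\mu(a) = \int_\Omega K(a,y)\dd\mu(y).
\]
The function \(\theta \defeq G1\) is smooth on \(\overline\Omega\) and comparable to \(d\), and \(\partial\theta/\partial n = K1\). The goal of this section is the following result.

\begin{proposition}
\label{prop:quasi}
If \(\mu\) is a nonnegative finite Borel measure on \(\Omega\), then
\[
\liminf_{t \downarrow 0}\frac{G\mu(a_t)}{t} = K\mu(a)
\]
for every \(a \in \partial\Omega\) outside a set of zero capacity \(\bcap\).
\end{proposition}

We first collect some standard facts. The symbol \(\asymp\) means that two quantities are comparable up to positive constants. Fix \(0 < t_0 < 1\) such that \((a,t) \mapsto a_t\) is a smooth bi-Lipschitz map from \(\partial\Omega\times[-t_0,t_0]\) onto the closed \(t_0\)-neighbourhood of \(\partial\Omega\), with \(d(a_t) = t\) for \(0 \le t \le t_0\). Let \(r_0 = t_0/8\).

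By \cite{Zhao,CZ}, the Green function is comparable to
\[
\frac{1}{\abs{x-y}^{N-2}}\min\Bigl\{1,\frac{d(x)d(y)}{\abs{x-y}^2}\Bigr\} \ \text{ if \(N \ge 3\),}\qquad
\log\Bigl(1+\frac{d(x)d(y)}{\abs{x-y}^2}\Bigr) \ \text{ if \(N = 2\).}
\]
Moreover, \(G(x,y)/d(x) \to K(a,y)\) as \(x \to a\). Hence
\begin{equation}
\label{eq:G}
G(x,y) \le C\min\Bigl\{\frac{d(x)d(y)}{\abs{x-y}^N},\frac{d(y)}{\abs{x-y}^{N-1}}\Bigr\}
\quad\text{and}\quad
K(a,y) \asymp \frac{d(y)}{\abs{y-a}^N}.
\end{equation}
Setting \(\gamma(\rho) = \rho^{2-N}\) if \(N \ge 3\) and \(\gamma(\rho) = \log(2+1/\rho)\) if \(N = 2\), we also have
\begin{equation}
\label{eq:Glocal}
G(x,y) \asymp r^{2-N}\gamma(\abs{x-y}/r) \quad\text{when \(d(x) \asymp d(y) \asymp r\) and \(\abs{x-y} \le Cr\).}
\end{equation}
If \(\mu\) is finite and \(\tau > 0\), then \(\varphi = \min\{G\mu/\tau,1\}\) equals \(1\) on the open set \(\{G\mu > \tau\}\), and the usual estimate for truncations gives
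\begin{equation}
\label{eq:truncation}
\varphi \in W^{1,2}_0(\Omega) \quad\text{and}\quad \int_\Omega\abs{\nabla\varphi}^2 \le \frac{\mu(\Omega)}{\tau}.
\end{equation}

For \(b \in \partial\Omega\) and \(0 < r \le r_0\), let
\[
Q(b,r) \defeq \{y \in \Omega \cap B_{4r}(b) : d(y) > r/2\}.
\]
A point \(y\) can belong to \(Q(b,r)\) only if \(d(y)/4 < r < 2d(y)\). By the triangle inequality and \eqref{eq:G},
\begin{gather}
\label{eq:inclusion}
D_{a_t} \subset Q(b,r) \quad\text{for \(a \in \partial\Omega\cap B_r(b)\) and \(r \le t \le 2r\),}\\
\label{eq:KQ}
K(a,y) \asymp K(a,b_r) \asymp \frac{r}{(r+\abs{a-b})^N} \quad\text{for \(a \in \partial\Omega\) and \(y \in Q(b,r)\).}
\end{gather}
Finally, we isolate the local part of \(G\mu/d\):
\[
L\mu(x) \defeq \frac{1}{d(x)}\int_{D_x}G(x,y)\dd\mu(y).
\]
This function is lower semicontinuous by Fatou's lemma.

\begin{lemma}
\label{lem:green}
Let \(\mu\) be a nonnegative Borel measure on \(\Omega\). If \(K\mu(a) < \infty\), then
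\begin{enumerate}[(i)]
\item \(\displaystyle\lim_{r \downarrow 0}\frac{1}{r^{N+1}}\int_{\Omega\cap B_r(a)}\abs[\big]{G\mu(x) - K\mu(a)\,d(x)}\dd x = 0\);
\item \(G\mu(a_t)/t = K\mu(a) + L\mu(a_t) + o(1)\) as \(t \downarrow 0\).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
For each \(y \in \Omega\), the quantity
\[
I_r(y) = \frac{1}{r^{N+1}}\int_{\Omega\cap B_r(a)}\abs[\big]{G(x,y) - K(a,y)d(x)}\dd x
\]
tends to \(0\) with \(r\). We claim that \(I_r(y) \le CK(a,y)\). Only the contribution of \(G\) needs an argument. If \(\abs{y-a} \ge 2r\), the first bound in \eqref{eq:G} gives \(G(x,y) \le CrK(a,y)\) for \(x \in \Omega\cap B_r(a)\). If \(\abs{y-a} < 2r\), the second one gives
\[
\int_{\Omega\cap B_r(a)}G(x,y)\dd x \le Cr\,d(y) \le Cr^{N+1}K(a,y).
\]
Thus \(\int I_r\dd\mu \to 0\) by dominated convergence, which proves (i).

For \(y \notin D_{a_t}\) we have \(\abs{y-a} \le 3\abs{y-a_t}\), so that \(G(a_t,y)/t \le CK(a,y)\). Each \(y \in \Omega\) lies outside \(D_{a_t}\) for small \(t\). Assertion (ii) now follows by dominated convergence as well.
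\end{proof}

We shall use the Kellogg property in \(\R^m\), \(m \ge 2\): for any \(A \subset \R^m\), the points \(\xi \in A\) such that
\[
\int_0^1\frac{\operatorname{cap}_{W^{1,2}}(A\cap B_r(\xi))}{r^{m-2}}\,\frac{\dd r}{r} < \infty
\]
form a set of zero \(W^{1,2}(\R^m)\) capacity; see \cite{HW} or \cite[Section~6.3]{AdH}.

\begin{proof}[Proof of Proposition~\ref{prop:quasi}]
Where \(K\mu(a) = \infty\), the identity follows from Fatou's lemma. By Lemma~\ref{lem:green}\,(ii) and countable subadditivity, it is then enough to show that, for each \(0 < \eps < r_0\), the set
\[
E = \bigl\{a \in \partial\Omega : \text{\(K\mu(a) < \infty\) and \(L\mu(a_t) > \eps\) for all \(0 < t < \eps\)}\bigr\}
\]
has zero capacity.

Let \(a \in E\), \(0 < r < \eps/2\) and \(Q = Q(a,r)\). By \eqref{eq:inclusion},
\[
G(\mu\lfloor_Q)(b_t) > \eps r \quad\text{for \(b \in E\cap B_r(a)\) and \(r < t < 2r\).}
\]
Let \(\varphi = \min\{G(\mu\lfloor_Q)/(\eps r),1\}\). From \eqref{eq:truncation} and Hardy's inequality,
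\[
\int_\Omega\Bigl(\abs{\nabla\varphi}^2 + \frac{\varphi^2}{d^2}\Bigr) \le \frac{C\mu(Q)}{\eps r}.
\]
By Fubini's theorem there exists \(t \in (r,2r)\) such that \(\psi_r(b) \defeq \varphi(b_t)\) belongs to \(W^{1,2}(\partial\Omega)\) and
\[
e(r) \defeq \int_{\partial\Omega}\Bigl(\abs{\nabla\psi_r}^2 + \frac{\psi_r^2}{r^2}\Bigr)\dd\cH^{N-1} \le \frac{C\mu(Q)}{\eps r^2}.
\]
The function \(\psi_r\) equals \(1\) in a neighbourhood of \(E\cap B_r(a)\) in \(\partial\Omega\). By \eqref{eq:KQ},
\[
r^{3-N}e(r) \le J(r) \defeq \frac{C}{\eps}\int_{Q(a,r)}K(a,y)\dd\mu(y),
\]
and Tonelli's theorem gives
\begin{equation}
\label{eq:wiener}
\int_0^{\eps/2}J(r)\,\frac{\dd r}{r} \le \frac{C\log 8}{\eps}\,K\mu(a) < \infty.
\end{equation}

Assume that \(N \ge 3\). Since \(\bcap(E\cap B_r(a)) \le e(r)\), estimate \eqref{eq:wiener} shows that the Wiener integral of \(E\) in dimension \(m = N-1\) converges at every point of \(E\). The Kellogg property, applied in local charts, yields \(\bcap(E) = 0\).

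Assume that \(N = 2\). The Sobolev inequality on an arc of length comparable to \(r\) gives \(1 = \psi_r(a)^2 \le Cr\,e(r) \le CJ(r)\). This contradicts \eqref{eq:wiener}, so \(E\) is empty.
\end{proof}

\section{Proof of Theorem~\ref{thm:everywhere}}
\label{sec:everywhere}

Let \(V_k = \min\{V,k\}\). We use the following results of Ponce and Wilmet.
\begin{enumerate}[(a)]
\item Let \(u\) solve \eqref{eq:dp} with \(f \ge 0\). Then \(Vu \in L^1(\Omega)\) and \(\hat u = Gf - G(Vu)\) everywhere. The solution \(u_k\) with potential \(V_k\) and the same datum belongs to \(C^1(\overline\Omega)\), and \(0 \le \hat u \le u_k \le \norm{f}_{L^\infty}\theta\). See \cite[Sections~1 and~2]{PW}.
\item Problem \eqref{eq:dirac} with potential \(V_k\) has a nonnegative solution, whose precise representative \(P_{a,k}\) satisfies \(P_{a,k} = K(a,\cdot) - G(V_kP_{a,k})\). As \(k \to \infty\), it decreases everywhere to a function \(P_a\), which is its own precise representative. See \cite[Lemma~2.2 and its proof]{PW2}.
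\item If \(a \in \Sigma\), then \(P_a \equiv 0\). If \(a \notin \Sigma\), then \(P_a > 0\) almost everywhere. See \cite[proofs of Propositions~4.1 and~7.1]{PW}. In the latter case one also has \(P_a > 0\) \(\mu\)-almost everywhere, for every \(\mu\) as in the next proposition; see \cite[Lemma~3.2 and proof of Theorem~2]{PW2}.
\end{enumerate}

We begin with a statement for measure data. It is a pointwise counterpart of \cite[Theorem~1]{PW2}, where the distributional normal derivative is shown to equal \(\int P_a\dd\mu\) for almost every \(a\).

\begin{proposition}
\label{prop:measure}
Let \(\mu \ne 0\) be a nonnegative finite Borel measure on \(\Omega\), and let \(u \in W^{1,1}_0(\Omega)\cap L^1(\Omega;V\dd x)\) be a nonnegative distributional solution of \(-\Delta u + Vu = \mu\). Let \(a \in \partial\Omega\) satisfy \(K\mu(a) < \infty\). Then \(K(Vu)(a) \le K\mu(a)\), and \(\ell_u(a) \defeq K\mu(a) - K(Vu)(a)\) satisfies
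\begin{equation}
\label{eq:mean}
\lim_{r \downarrow 0}\frac{1}{r^{N+1}}\int_{\Omega\cap B_r(a)}\abs[\big]{u(x) - \ell_u(a)\,d(x)}\dd x = 0.
\end{equation}
Moreover, \(\ell_u(a) = \int_\Omega P_a\dd\mu\), and \(\ell_u(a) > 0\) if and only if \(a \notin \Sigma\).
\end{proposition}

\begin{proof}
We have \(0 \le u = G\mu - G(Vu)\) almost everywhere. For a compact set \(S \subset \Omega\), it follows that \(G(\chi_SVu) \le G\mu\) almost everywhere. Lemma~\ref{lem:green}\,(i) applies to both potentials and gives \(K(\chi_SVu)(a) \le K\mu(a)\). Letting \(S\) exhaust \(\Omega\), we get \(K(Vu)(a) \le K\mu(a)\). The same lemma, applied to \(\mu\) and to \(Vu\), now gives \eqref{eq:mean}.

Let \(\tau = \mu - Vu\dd x\). Both \(P_{a,k}\) and \(G(V_kP_{a,k})\) lie between \(0\) and \(K(a,\cdot)\), which belongs to \(L^1(\Omega;\abs{\tau})\). By (b) and Fubini's theorem,
\begin{align*}
\ell_u(a) &= \int_\Omega P_{a,k}\dd\tau + \int_\Omega G(V_kP_{a,k})\dd\tau
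= \int_\Omega P_{a,k}\dd\tau + \int_\Omega V_kP_{a,k}u\dd x\\
&= \int_\Omega P_{a,k}\dd\mu - \int_\Omega(V-V_k)uP_{a,k}\dd x.
\end{align*}
By dominated convergence, \(\ell_u(a) = \int_\Omega P_a\dd\mu\). The last assertion follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:everywhere}]
By linearity, we may assume that \(f \ge 0\) and \(f \not\equiv 0\). Since \(Kf\) is bounded, Proposition~\ref{prop:measure} applies at every \(a \in \partial\Omega\). It gives the absolute convergence of \eqref{eq:ell} and the criterion for \(\ell_u(a) > 0\).

From \eqref{eq:mean} we get \(\ell_u(a) \le \limsup_{x \to a}\hat u(x)/d(x)\). Proposition~\ref{prop:measure} with potential \(V_k\) shows that \(\partial u_k(a)/\partial n = \int_\Omega P_{a,k}f\). Hence, by (a),
\[
\limsup_{x \to a}\frac{\hat u(x)}{d(x)} \le \lim_{k \to \infty}\int_\Omega P_{a,k}f = \int_\Omega P_af = \ell_u(a).
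\]

It remains to prove \eqref{eq:lebesgue}. Let \(z = u - c\theta\), where \(c = \ell_u(a)/K1(a)\). Then \(\abs{z} \le Cd\) and \(c\theta - \ell_u(a)d = o(d)\) at \(a\). Thus \eqref{eq:mean} implies that
\[
\int_{\Omega\cap B_{2r}(a)}z^2 \le Cr\int_{\Omega\cap B_{2r}(a)}\abs{z} = o(r^{N+2}).
\]
Take \(\eta \in C_c^\infty(B_{2r}(a))\) with \(0 \le \eta \le 1\), \(\eta = 1\) on \(B_r(a)\) and \(\abs{\nabla\eta} \le C/r\). Since \(\Delta z \in L^1(\Omega)\) and \(\eta^2z \in W^{1,2}_0(\Omega)\cap L^\infty(\Omega)\), we have
\[
\int_\Omega\abs{\nabla(\eta z)}^2 = \int_\Omega z^2\abs{\nabla\eta}^2 - \int_\Omega\eta^2z\,\Delta z.
\]
On \(\Omega\cap B_{2r}(a)\), estimate \eqref{eq:G} gives \(\abs{z} \le Cr^NK(a,\cdot)\). Therefore
\[
\frac{1}{r^N}\int_{\Omega\cap B_r(a)}\abs{\nabla z}^2 \le o(1) + C\int_{\Omega\cap B_{2r}(a)}K(a,y)\abs{\Delta z(y)}\dd y.
\]
The last integral tends to \(0\) because \(K(a,\cdot)\Delta z \in L^1(\Omega)\). As \(\nabla\theta\) is continuous and \(c\nabla\theta(a) = \ell_u(a)n(a)\), we obtain \eqref{eq:lebesgue}.
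\end{proof}

\section{Estimates for the local factor}
\label{sec:local}

Given \(x \in \Omega\), we write \(R = d(x)/2\), \(B_r = B_r(x)\) and \(w = w_x\). The function \(w\) minimizes \(\int_{D_x}(\abs{\nabla w}^2 + Vw^2)\) in \(1 + W^{1,2}_0(D_x)\). Since \(V \in L^1(D_x)\), the minimum is finite, \(0 \le w \le 1\) and \(\Delta w = Vw\). Being bounded and subharmonic, \(w\) has a Lebesgue value at every point. Recall that
\[
\lambda(x,r) = \inf\Bigl\{\fint_{B_r}(\abs{\nabla z}^2 + Vz^2) : z \in W^{1,2}(B_r),\ \fint_{B_r}z^2 = 1\Bigr\}.
\]
It suffices to consider restrictions of bounded functions in \(W^{1,2}(\R^N)\), so \(\lambda(x,\cdot)\) is upper semicontinuous and \(\Lambda(x)\) is well defined.

\begin{proposition}
\label{prop:eigenvalue}
There exists \(C > 0\), depending only on \(N\), such that for every \(x \in \Omega\),
\[
\omega(x)^2 \le \frac{1}{1 + 2\Lambda(x)/N}
\quad\text{and}\quad
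1 - \omega(x) \le C\Lambda(x) + 2^N\fint_{D_x}(1 - w_x).
\]
\end{proposition}

The second estimate rests on a bound for the absorption at a single scale.

\begin{lemma}
\label{lem:scale}
For \(0 < r \le R/2\), we have \(\fint_{B_r}Vw \le C\lambda(x,2r)\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
By scaling, we may assume that \(r = 1\). The function \(v = 2 - w\) satisfies \(1 \le v \le 2\) and \(-\Delta v = Vw\). Testing with \(\varphi^2/v\), where \(\varphi \in C_c^\infty(B_2)\), we find \(\int Vw\varphi^2/v \le \int\abs{\nabla\varphi}^2\). By density and Fatou's lemma,
\begin{equation}
\label{eq:form}
\int_{B_2}Vw\varphi^2 \le 2\int_{B_2}\abs{\nabla\varphi}^2 \quad\text{for every \(\varphi \in W^{1,2}_0(B_2)\).}
\end{equation}
Fix \(\eta \in C_c^\infty(B_2)\) with \(0 \le \eta \le 1\) and \(\eta = 1\) on \(B_1\). By \eqref{eq:form}, \(I \defeq \int Vw\eta^2 \le C\).

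Let \(z \in W^{1,2}(B_2)\) satisfy \(\fint_{B_2}z^2 = 1\). Denote its mean by \(\bar z\), and set \(\cE = \fint_{B_2}(\abs{\nabla z}^2 + Vz^2)\). Poincar\'e's inequality gives \(1 - \bar z^2 = \fint_{B_2}(z - \bar z)^2 \le C\cE\), so that \((1 - \bar z^2)I \le C\cE\). Using \eqref{eq:form} with \(\varphi = \eta(z - \bar z)\), we also have
\[
\bar z^2I \le 2\int_{B_2}Vz^2 + 2\int_{B_2}Vw\eta^2(z - \bar z)^2 \le C\cE.
\]
Hence \(I \le C\cE\), and we take the infimum over \(z\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eigenvalue}]
A bounded subharmonic function \(v\) on \(D_x\) with \(\Delta v \in L^1(D_x)\) satisfies
\begin{equation}
\label{eq:jensen}
\fint_{\partial B_\rho}\hat v - \hat v(x) = \frac1N\int_0^\rho\Bigl(\fint_{B_r}\Delta v\Bigr)r\dd r \quad\text{for \(0 < \rho < R\).}
\end{equation}
For \(v = w^2\), the definition of \(\lambda\) and the mean value inequality give
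\[
\fint_{B_r}\Delta v = 2\fint_{B_r}(\abs{\nabla w}^2 + Vw^2) \ge 2\lambda(x,r)\fint_{B_r}w^2 \ge 2\lambda(x,r)\,\omega(x)^2.
\]
If \(\omega(x) > 0\), we let \(\rho \uparrow R\) in \eqref{eq:jensen} and get \(1 - \omega(x)^2 \ge \frac2N\Lambda(x)\omega(x)^2\). This is the first estimate, which is trivial when \(\omega(x) = 0\).

For \(v = w\) and \(\rho = R/2\), formula \eqref{eq:jensen} and Lemma~\ref{lem:scale} give
\[
\fint_{B_{R/2}}w - \omega(x) \le \fint_{\partial B_{R/2}}\hat w - \omega(x) \le C\Lambda(x).
\]
Since \(\fint_{B_{R/2}}(1-w) \le 2^N\fint_{D_x}(1-w)\), the second estimate follows.
\end{proof}

The average of \(1 - w_x\) is negligible when one approaches a point outside \(\Sigma\).

\begin{proposition}
\label{prop:average}
If \(a \notin \Sigma\), then \(\fint_{D_{a_t}}(1 - w_{a_t}) \to 0\) as \(t \downarrow 0\).
\end{proposition}

\begin{proof}
Let \(x = a_t\) and \(c = \ell_{\zeta_1}(a)/K1(a)\). By Theorem~\ref{thm:everywhere}, \(c > 0\). Choose \(\kappa > 0\) with \(c\theta \ge \kappa d\), and fix \(\eps > 0\). By the same theorem, the function \(q = (c+\eps)\theta - \zeta_1\) is nonnegative on \(D_x\) when \(t\) is small. Since \(d \ge R\) on \(D_x\),
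\[
-\Delta q + Vq = (c+\eps)(1 + V\theta) - 1 \ge \kappa RV - 1 \quad\text{in \(D_x\).}
\]
On the other hand, \((-\Delta + V)(1-w) = V\). Thus the bounded function
\[
z(y) = q(y) + \frac{R^2 - \abs{y-x}^2}{2N} - \kappa R\,(1 - w(y))
\]
satisfies \(-\Delta z + Vz \ge 0\) in \(D_x\) and has a nonnegative trace on \(\partial D_x\). Testing with \(z^- \in W^{1,2}_0(D_x)\cap L^\infty(D_x)\) shows that \(z \ge 0\). We average this inequality and use \eqref{eq:mean} for \(\zeta_1\):
\[
\kappa\fint_{D_x}(1-w) \le \frac1R\fint_{D_x}\bigl(\eps\theta + \abs{c\theta - \zeta_1}\bigr) + R \le C\eps + o(1).
\]
As \(\eps\) is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:factor}}
\label{sec:factor}

If \(a \in \Sigma\), then Theorem~\ref{thm:everywhere}, applied to the data \(f^+\) and \(f^-\), gives \(\ell_u(a) = 0\) and \(\hat u(a_t)/t \to 0\). So \eqref{eq:factor} holds in this case.

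Assume that \(a \notin \Sigma\). Write \(\ell = \ell_u(a)\), \(x = a_t\) and \(w = w_x\). The function \(z = u - \ell tw\) satisfies \(-\Delta z + Vz = f\) in \(D_x\). By Kato's inequality, \(\Delta\abs{z} \ge -\norm{f}_{L^\infty}\). Since \(x\) is a Lebesgue point of \(z\), the mean value inequality gives, for \(0 < \eps < 1/2\),
\[
\abs[\big]{\hat u(x) - \ell t\,\omega(x)} \le \fint_{B_{\eps t}(x)}\abs{z} + \norm{f}_{L^\infty}t^2.
\]
On \(B_{\eps t}(x)\) we have \(\abs{d - t} \le \eps t\), and therefore
\[
\abs{z} \le \abs{u - \ell d} + \abs{\ell}\eps t + \abs{\ell}t\,(1-w).
\]
For fixed \(\eps\), the averages over \(B_{\eps t}(x)\) of the first and third terms are \(o(t)\). This follows from \eqref{eq:mean}, which extends to signed \(f\) by linearity, and from Proposition~\ref{prop:average}. Hence
\[
\limsup_{t \downarrow 0}\,\abs[\Big]{\frac{\hat u(a_t)}{t} - \ell\,\omega(a_t)} \le \abs{\ell}\eps.
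\]
Letting \(\eps \to 0\), we obtain \eqref{eq:factor}.

If \(\omega(a_{t_j}) \to 1\), then \(\Lambda(a_{t_j}) \to 0\) by the first estimate in Proposition~\ref{prop:eigenvalue}. The converse follows from the second estimate and Proposition~\ref{prop:average}. \qed

\medskip

As an illustration, the assumption \(a \in \cN\) can be removed from \cite[Corollary~1.1]{PW}.

\begin{corollary}
If \(V \le C/d^2\), then \(\cN = \partial\Omega\).
\end{corollary}

\begin{proof}
Let \(a \notin \Sigma\) and \(x = a_t\). We have \(\abs{\Delta w_x} \le C/t^2\) on \(D_x\), whence \(\abs{\nabla w_x} \le C/t\) on \(B_{t/4}(x)\). Thus \(1 - \omega(x) \le C\eps + \fint_{B_{\eps t}(x)}(1 - w_x)\) for \(0 < \eps < 1/4\). By Proposition~\ref{prop:average}, \(\omega(a_t) \to 1\), so \(a \in \cN\) by \eqref{eq:factor}. The inclusion \(\Sigma \subset \cN\) holds for every potential.
\end{proof}

\section{Construction of potentials}
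\label{sec:construction}

We prescribe the solution and compute \(V\) from it. The exponential substitution below is the one used for pointwise estimates by Grigor'yan and Verbitsky~\cite{GV}.

\begin{proposition}
\label{prop:construction}
Let \(g \in L^1_\loc(\Omega)\) be nonnegative with \(Gg \in W^{1,2}_\loc(\Omega)\), and set
\[
s = \frac{Gg}{\theta} \quad\text{and}\quad V = \abs{\nabla s}^2 + \frac{g}{\theta}.
\]
Then \(0 \le V \in L^1_\loc(\Omega)\), and \(V\) is smooth if \(g\) is smooth. If \(Kg(a) < \infty\), then \(a \notin \Sigma\), and \(\omega(a_{t_j}) \to 0\) for every sequence \(t_j \downarrow 0\) such that \(Gg(a_{t_j})/t_j \to \infty\).
\end{proposition}

\begin{proof}
The assertions on \(V\) are clear. Let \(u = \theta e^{-s}\). If \(g\) is smooth, the equation \(-\Delta(\theta s) = g\) reads \(\theta\Delta s + 2\nabla\theta\cdot\nabla s = s - g\), and then
\[
\Delta u = e^{-s}\bigl(\theta\abs{\nabla s}^2 + g - 1 - s\bigr).
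\]
This computation is local. It extends to the general case by mollifying \(Gg\) and \(g\), since the mollifications converge in \(W^{1,2}_\loc\) and in \(L^1_\loc\) respectively. Thus \(-\Delta u + Vu = f\) in the sense of distributions, where \(f = (1+s)e^{-s}\) satisfies \(0 < f \le 1\) almost everywhere.

We have \(u \in W^{1,2}_\loc(\Omega)\) and \(0 \le u \le \theta\). For \(\eps > 0\), the function \((u-\eps)^+\) is therefore bounded and compactly supported, and can be used as a test function:
\[
\int_\Omega\abs{\nabla(u-\eps)^+}^2 + \int_\Omega Vu(u-\eps)^+ \le \int_\Omega\theta.
\]
Letting \(\eps \to 0\), we get \(u \in W^{1,2}_0(\Omega)\cap L^2(\Omega;V\dd x)\). So \(u\) is the solution of \eqref{eq:dp}.

Assume that \(Kg(a) < \infty\). By Lemma~\ref{lem:green}\,(i), the averages of \(s\) over \(D_{a_t}\) remain bounded as \(t \downarrow 0\). Jensen's inequality gives \(\fint_{D_{a_t}}u \ge ct\) for some \(c > 0\). By Theorem~\ref{thm:everywhere}, \(\ell_u(a) > 0\) and \(a \notin \Sigma\). Finally, \(\theta e^{-s}\) is upper semicontinuous, so \(\hat u \le \theta e^{-s}\) everywhere. If \(Gg(a_{t_j})/t_j \to \infty\), then \(\hat u(a_{t_j})/t_j \to 0\), and \eqref{eq:factor} implies that \(\omega(a_{t_j}) \to 0\).
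\end{proof}

The densities \(g\) will be sums of the following pieces.

\begin{lemma}
\label{lem:pieces}
Let \(U \Subset \Omega\) be open, \(S \subset U\) and \(\eps > 0\).
\begin{enumerate}[(i)]
\item If \(S\) is compact, there exists a nonnegative \(g \in C_c^\infty(U)\) such that \(Gg = 1\) on \(S\) and \(\int_\Omega g \le \Capa(S;\Omega) + \eps\).
\item If \(\Capa(S;\Omega) = 0\), there exists a nonnegative \(g \in L^1(\Omega)\) such that \(Gg = 1\) on \(S\), \(\norm{Gg}_{W^{1,2}(\Omega)} \le \eps\), and \(Kg \le \eps\) on \(\partial\Omega\).
\end{enumerate}
\end{lemma}

\begin{proof}
For an open set \(O\) with \(S \subset O \subset U\), let \(p\) be its capacitary potential, that is, the minimizer of \(\int_\Omega\abs{\nabla p}^2\) among the functions in \(W^{1,2}_0(\Omega)\) with \(p \ge 1\) on \(O\). Then \(0 \le p \le 1\), \(p = 1\) on \(O\), and \(p = G\tau\) for a nonnegative measure \(\tau\) on \(\overline O\) of mass \(\Capa(O;\Omega)\).

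(i) Choose \(O \Subset U\) with \(\Capa(O;\Omega) \le \Capa(S;\Omega) + \eps\). Take \(g = \varrho * \tau\), where \(\varrho\) is a radial mollifier with small support. The regular part of \(G\) is harmonic in each variable, so \(Gg = \varrho * p = 1\) on \(S\).

(ii) For \(\varphi \in C_c^\infty(\Omega)\), the function \((1-p)\varphi\) vanishes on \(O\). By minimality, \(\int_\Omega\nabla p\cdot\nabla((1-p)\varphi) = 0\). This means that
\[
-\Delta(2p - p^2) = g, \quad\text{where } g \defeq 2\abs{\nabla p}^2.
\]
Thus \(Gg = 2p - p^2\) almost everywhere. As \(Gg\) is superharmonic, it equals \(1\) at every point of \(O\). Moreover,
\[
\int_\Omega g = 2\Capa(O;\Omega) \quad\text{and}\quad \int_\Omega\abs{\nabla Gg}^2 \le 4\Capa(O;\Omega).
\]
Since \(p\) is harmonic in \(\Omega\setminus\overline U\) and vanishes on \(\partial\Omega\), elliptic estimates give \(g \le C\Capa(O;\Omega)\) near \(\partial\Omega\), with a constant and a neighbourhood independent of \(O\). The kernel \(K\) is bounded outside this neighbourhood and \(K1\) is bounded. Hence \(Kg \le C\Capa(O;\Omega)\), and it suffices to choose \(O\) of small capacity.
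\end{proof}

\section{Proof of Theorem~\ref{thm:quasi}}

Let \(\mu = V\zeta_1\dd x\), so that \(\widehat{\zeta_1} = \theta - G\mu\). By Proposition~\ref{prop:quasi}, outside a set of zero capacity we have
\[
\limsup_{t \downarrow 0}\frac{\widehat{\zeta_1}(a_t)}{t} = K1(a) - K\mu(a) = \ell_{\zeta_1}(a).
\]
This identity fails at every \(a \in Z\), because of \eqref{eq:factor} and \(\ell_{\zeta_1}(a) > 0\). Hence \(\bcap(Z) = 0\). If \(a \notin Z\), then either \(a \in \Sigma\) and \(\ell_u(a) = 0\), or \(\limsup_{t \downarrow 0}\omega(a_t) = 1\). In both cases \eqref{eq:dini} follows from \eqref{eq:factor}. The sign of \(\ell_u(a)\) is given by Theorem~\ref{thm:everywhere}.

Conversely, assume that \(\bcap(E) = 0\). For \(j \ge 1\), let
\begin{align*}
S_j &= \{a_t : a \in E,\ 2^{-j-1}t_0 \le t \le 2^{-j}t_0\},\\
U_j &= \{x \in \Omega : 2^{-j-2}t_0 < d(x) < 2^{-j+1}t_0\}.
\end{align*}
Test functions of the form \(a_t \mapsto \psi(a)\chi(t)\), with a cutoff \(\chi\) depending only on \(j\), show that \(\Capa(S_j;\Omega) \le C_j\bcap(E) = 0\). Let \(g_j\) be given by Lemma~\ref{lem:pieces}\,(ii) for \(S_j \subset U_j\) and \(\eps = 2^{-j}\), and let \(g = \sum_jg_j\). Then \(Kg \le 1\) on \(\partial\Omega\), which implies \(g \in L^1_\loc(\Omega)\). We also have \(Gg \in W^{1,2}(\Omega)\), and \(Gg(a_t) \ge 1\) for \(a \in E\) and small \(t\). For the potential of Proposition~\ref{prop:construction}, it follows that \(\Sigma = \emptyset\) and \(\omega(a_t) \to 0\) for every \(a \in E\). Hence \(E \subset Z\) and, by \eqref{eq:factor}, every solution has zero normal derivative on \(E\).

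If \(E\) is the union of an increasing sequence of compact sets \(E_j\), we replace \(E\) by \(E_j\) in the definition of \(S_j\). We then take \(g_j \in C_c^\infty(U_j)\) from Lemma~\ref{lem:pieces}\,(i), with \(\int_\Omega g_j\) so small that \(Kg_j \le 2^{-j}\). The sum \(g\) is locally finite, so \(g\), \(Gg\) and \(V\) are smooth. The rest of the argument is unchanged. \qed

\begin{remark}
The normal derivative can also be positive and different from the Poisson integral. Let \(V\) be the potential just constructed and let \(c > 0\). The function \(v = \zeta_1 + c\theta\) solves \eqref{eq:dp} with potential \(V\zeta_1/v\) and datum \(1+c\). For \(a \in E\),
\[
0 < \frac{\partial\hat v}{\partial n}(a) = c\,K1(a) < c\,K1(a) + \ell_{\zeta_1}(a) = \ell_v(a).
\]
Varying \(c\), we see that for \(N \ge 3\) every number in \([0,1]\) occurs as \(\lim_{t \downarrow 0}\omega(a_t)\) at a point \(a \notin \Sigma\), for a suitable potential.
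\end{remark}

\section{Proof of Theorem~\ref{thm:measures}}

For \(F \subset \partial\Omega\), we denote by \(F^r = \{a_r : a \in F\}\) its copy at height \(r\). The capacity in \eqref{eq:condition} can be computed on this copy.

\begin{lemma}
\label{lem:lift}
If \(b \in \partial\Omega\), \(0 < r \le r_0\) and \(F \subset \partial\Omega\cap B_r(b)\), then
\[
\Capa\bigl(F;B_{2r}(b)\bigr) \asymp \Capa(F^r;\Omega),
\]
with constants depending only on \(\Omega\).
\end{lemma}

\begin{proof}
The map \(T(a_t) = a_{t+r}\) is bi-Lipschitz on the strip \(\{a_t : \abs{t} < r/2\}\), uniformly in \(r\). Let \(\chi\) be a cutoff supported in this strip and equal to \(1\) near \(\partial\Omega\). Let \(\eta\) be a cutoff supported in \(B_{2r}(b)\) and equal to \(1\) on \(B_r(b)\). We take both with gradients bounded by \(C/r\).

If \(\varphi\) is admissible for the left-hand side, then \((\chi\varphi)\circ T^{-1}\) is admissible for the right-hand side. Its energy is at most \(C\int\abs{\nabla\varphi}^2\), by Poincar\'e's inequality in \(B_{2r}(b)\). If \(\varphi\) is admissible for the right-hand side, then \(\chi\eta\,(\varphi\circ T)\) is admissible for the left-hand side. Its energy is at most \(C\int\abs{\nabla\varphi}^2\), by Hardy's inequality in \(\Omega\).
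\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
(\(\Leftarrow\)). By inner regularity of \(\nu\), inequality \eqref{eq:condition} holds for all Borel sets \(F \subset A_k\cap B_r(b)\). Given \(V\), let \(\mu = V\zeta_1\dd x\). Proposition~\ref{prop:measure} gives \(K\mu \le K1\), and thus
\begin{equation}
\label{eq:finite}
\int_\Omega H\nu\dd\mu = \int_{\partial\Omega}K\mu\dd\nu < \infty.
\end{equation}
Since \(\widehat{\zeta_1} = \theta - G\mu\), Lemma~\ref{lem:green}\,(ii) shows that \(a \in \cN\) if and only if \(L\mu(a_t) \to 0\). In particular \(\cN\) is a Borel set, because \(L\mu\) is lower semicontinuous.

Fix \(k\) and \(\eps > 0\). For \(b \in \partial\Omega\) and \(0 < r \le \min\{r_0,\rho_k\}\), consider the relatively open set
\[
F = F(b,r) = \bigl\{a \in \partial\Omega\cap B_r(b) : \text{\(L\mu(a_t) > \eps\) for some \(t \in [r,2r]\)}\bigr\}.
\]
For \(y \in Q(b,r)\), let \(\pi(y)\) be the point at height \(r\) on the normal through \(y\). Let \(\tilde\mu\) be the image of \(\mu\lfloor_{Q(b,r)}\) under \(\pi\). If \(a \in \partial\Omega \cap B_r(b)\) and \(r \le t \le 2r\), then \(\abs{a_r - \pi(y)} \le C\abs{a_t - y}\), and \eqref{eq:Glocal} gives \(G(a_r,\pi(y)) \ge c\,G(a_t,y)\). Together with \eqref{eq:inclusion}, this shows that \(G\tilde\mu > c\eps r\) on \(F^r\). By \eqref{eq:truncation},
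\[
\Capa(F^r;\Omega) \le \frac{\mu(Q(b,r))}{c\eps r}.
\]
From \eqref{eq:condition}, Lemma~\ref{lem:lift} and \eqref{eq:KQ}, we deduce that
\begin{equation}
\label{eq:BC}
\nu\bigl(A_k\cap F(b,r)\bigr) \le \frac{CC_k}{\eps}\,H\nu(b_r)\,\mu(Q(b,r)) \le \frac{C'C_k}{\eps}\int_{Q(b,r)}H\nu\dd\mu.
\end{equation}

For each large \(j\), let \(X_j\) be a maximal \(2^{-j}\)-separated subset of \(\partial\Omega\). The balls \(B_{2^{-j}}(b)\), \(b \in X_j\), cover \(\partial\Omega\). The sets \(Q(b,2^{-j})\), over all such \(j\) and \(b \in X_j\), have bounded overlap. By \eqref{eq:finite} and \eqref{eq:BC},
\[
\sum_j\sum_{b \in X_j}\nu\bigl(A_k\cap F(b,2^{-j})\bigr) < \infty.
\]
The Borel--Cantelli lemma yields \(\limsup_{t \downarrow 0}L\mu(a_t) \le \eps\) for \(\nu\)-almost every \(a \in A_k\). As \(\eps\) and \(k\) are arbitrary, \(\nu(\partial\Omega\setminus\cN) = 0\).

\smallskip

(\(\Rightarrow\)). We assume that there are no sets \(A_k\) as in the statement, and construct a smooth potential. For \(k \ge 1\), let \(\cF_k\) be a maximal family of pairwise disjoint compact sets \(F \subset \partial\Omega\) with the following property: there exist \(b \in \partial\Omega\) and \(0 < r \le 2^{-k}r_0\), depending on \(F\), such that \(F \subset B_r(b)\) and
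\begin{equation}
\label{eq:violate}
\nu(F) > 4^kr\,H\nu(b_r)\Capa\bigl(F;B_{2r}(b)\bigr).
\end{equation}
(This exhaustion is modelled on the proof of Nikishin's theorem~\cite{Nikishin}.) Each \(F\) has positive measure, so \(\cF_k\) is countable. By maximality, \(A_k = \partial\Omega\setminus\bigcup\cF_k\) satisfies \eqref{eq:condition} with \(C_k = 4^k\) and \(\rho_k = 2^{-k}r_0\). Our assumption thus implies that
\[
E = \bigcap_{k \ge 1}\,\bigcup_{F \in \cF_k}F
\]
has positive measure. We replace each \(\cF_k\) by a finite subfamily, discarding sets of total measure at most \(2^{-k-1}\nu(E)\). The corresponding set, still denoted by \(E\), has positive measure.

Let \(F \in \cF_k\), with its point \(b\) and radius \(r\). We apply Lemma~\ref{lem:pieces}\,(i) to \(F^r \subset Q(b,r)\) and multiply the resulting function by \(2^kr\). By Lemma~\ref{lem:lift} and \eqref{eq:violate}, we get a nonnegative \(g_{k,F} \in C_c^\infty(Q(b,r))\) such that
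\[
Gg_{k,F} = 2^kr \ \text{ on \(F^r\)} \quad\text{and}\quad H\nu(b_r)\int_\Omega g_{k,F} \le C2^{-k}\nu(F).
\]
The sum \(g = \sum_k\sum_{F \in \cF_k}g_{k,F}\) is locally finite, hence smooth. By \eqref{eq:KQ} and the disjointness of each family,
\[
\int_{\partial\Omega}Kg\dd\nu = \int_\Omega g\,H\nu \le C\sum_k2^{-k}\nu(\partial\Omega) < \infty.
\]
So \(Kg\) is finite \(\nu\)-almost everywhere. In particular \(gd \in L^1(\Omega)\), and \(Gg\) is finite and smooth. For every \(a \in E\) and every \(k\), there exists \(0 < r \le 2^{-k}r_0\) with \(Gg(a_r)/r \ge 2^k\). Let \(V\) be the smooth potential of Proposition~\ref{prop:construction}. For \(\nu\)-almost every \(a \in E\), we have \(a \notin \Sigma\) and \(\liminf_{t \downarrow 0}\omega(a_t) = 0\). By Theorems~\ref{thm:everywhere} and~\ref{thm:factor}, these points do not belong to \(\cN\).
\end{proof}

It remains to test condition \eqref{eq:condition} on specific measures.

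\begin{proof}[Proof of Corollary~\ref{cor:size}]
(i) Assume \eqref{eq:decay} with \(\alpha > N-2\); the surface measure satisfies it with \(\alpha = N-1\). Let \(0 < r \le r_0\), let \(F \subset \supp\nu\cap B_r(b)\) be compact, and let \(\tilde\nu\) be the image of \(\nu\lfloor_F\) under \(a \mapsto a_r\). Note that \(\nu\) has no atoms. For \(a \in F\), estimates \eqref{eq:Glocal}, \eqref{eq:decay} and \eqref{eq:KQ} give
\begin{align*}
G\tilde\nu(a_r) &\le Cr^{2-N}\sum_{i \ge 0}\gamma(2^{-i})\,\nu\bigl(B_{2^{1-i}r}(a)\bigr)\\
&\le Cr^{2-N}\nu(B_{2r}(a)) \le Cr\,H\nu(b_r).
\end{align*}
A measure on a compact set \(S \subset \Omega\) whose Green potential is at most \(1\) on \(S\) has mass at most \(\Capa(S;\Omega)\). Hence \(\nu(F) \le Cr\,H\nu(b_r)\Capa(F^r;\Omega)\). By Lemma~\ref{lem:lift}, condition \eqref{eq:condition} holds with \(A_k = \supp\nu\).

Now let \(\nu\) be the restriction of \(\cH^{N-2}\) to a compact \((N-2)\)-dimensional submanifold of \(\partial\Omega\), which is a point if \(N = 2\). It satisfies \eqref{eq:decay} with \(\alpha = N-2\). Since the submanifold has zero capacity in \(\R^N\), condition \eqref{eq:condition} forces \(\nu(A_k) = 0\). By Theorem~\ref{thm:measures}, \(\nu(\partial\Omega\setminus\cN) > 0\) for some potential.

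\smallskip

(ii) Let \(m = N-1\) and let \(\Phi : [0,1]^m \to \partial\Omega\) be a bi-Lipschitz embedding. Choose positive integers \(i_j\), \(j \ge 1\), such that \(i_{j+1} > i_j + j\) and
\[
h(\rho) \ge 2^{mj^2}\rho^m \quad\text{for \(0 < \rho \le 2^{-i_j}\).}
\]
Consider a random point \(\xi \in [0,1]^m\) defined by the binary digits of its coordinates. The digits in the positions \(i_j+1,\dots,i_j+j\), for \(j \ge 1\), are zero. All the others are independent and uniform on \(\{0,1\}\). Let \(\nu\) be the law of \(\Phi(\xi)\); it has no atoms.

If \(i_j < i \le i_{j+1}\), at most \(j^2\) of the first \(i\) digits of each coordinate are prescribed. A Borel subset of \(\partial\Omega\) with diameter \(\rho \in [2^{-i},2^{1-i})\) meets the images of a bounded number of dyadic cubes of side \(2^{-i}\). Its measure is therefore at most \(C2^{mj^2}\rho^m \le Ch(\rho)\). It follows that \(\nu \le C\cH^h\).

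Let \(r = 2^{-i_j}\) and \(Y_j = \Phi(r\mathbb{Z}^m\cap[0,1]^m)\). The measure \(\nu\) is carried by the balls of radius \(C2^{-j}r\) centred at the points \(b \in Y_j\). For large \(j\), such a ball lies in \(B_r(b)\), and its capacity in \(B_{2r}(b)\) is \(\eps_jr^{N-2}\) with \(\eps_j \to 0\). Moreover, by \eqref{eq:KQ},
\[
\sum_{b \in Y_j}r^{N-1}K(a,b_r) \le C\sum_{b \in Y_j}\frac{r^N}{(r+\abs{a-b})^N} \le C \quad\text{for every \(a \in \partial\Omega\).}
\]
If a Borel set \(A_k\) satisfies \eqref{eq:condition}, then for all large \(j\),
\[
\nu(A_k) \le C_k\eps_j\sum_{b \in Y_j}r^{N-1}H\nu(b_r) \le CC_k\eps_j,
\]
so that \(\nu(A_k) = 0\). Theorem~\ref{thm:measures} provides a smooth potential with \(\nu(\partial\Omega\setminus\cN) > 0\), and then \(\cH^h(\partial\Omega\setminus\cN) > 0\).
\end{proof}

\begin{remark}
Let \(f \ge 0\), \(f \not\equiv 0\). By \eqref{eq:dini} and Corollary~\ref{cor:classical}, the normal derivative of \(\hat u\) exists at no point of \(\partial\Omega\setminus(\cN\cup Z)\). The set \(Z\) is empty if \(N = 2\) and has Hausdorff dimension at most \(N-3\) otherwise. Taking \(h(r) = r^{N-1}\log(1/r)\) for small \(r\), we obtain a smooth potential for which the normal derivative fails to exist on a set of Hausdorff dimension \(N-1\).
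\end{remark}

\begin{thebibliography}{99}

\bibitem{AdH} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Grundlehren Math. Wiss., vol.~314, Springer, Berlin, 1996.

\bibitem{AH} L.~Ahlfors and M.~Heins, \emph{Questions of regularity connected with the Phragm\'en--Lindel\"of principle}, Ann. of Math. (2) \textbf{50} (1949), 341--346.

\bibitem{Ancona} A.~Ancona, \emph{Positive solutions of Schr\"odinger equations and fine regularity of boundary points}, Math. Z. \textbf{272} (2012), 405--427.

\bibitem{AG} D.~H. Armitage and S.~J. Gardiner, \emph{Classical potential theory}, Springer, London, 2001.

\bibitem{CZ} K.~L. Chung and Z.~Zhao, \emph{From Brownian motion to Schr\"odinger's equation}, Grundlehren Math. Wiss., vol.~312, Springer, Berlin, 1995.

\bibitem{DM} G.~Dal Maso and U.~Mosco, \emph{Wiener criteria and energy decay for relaxed Dirichlet problems}, Arch. Rational Mech. Anal. \textbf{95} (1986), 345--387.

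\bibitem{GV} A.~Grigor'yan and I.~Verbitsky, \emph{Pointwise estimates of solutions to semilinear elliptic equations and inequalities}, J. Anal. Math. \textbf{137} (2019), 559--601.

\bibitem{HW} L.~I. Hedberg and T.~H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier (Grenoble) \textbf{33} (1983), no.~4, 161--187.

\bibitem{Littlewood} J.~E. Littlewood, \emph{On functions subharmonic in a circle (II)}, Proc. London Math. Soc. (2) \textbf{28} (1928), 383--394.

\bibitem{Mazya} V.~Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, Grundlehren Math. Wiss., vol.~342, Springer, Heidelberg, 2011.

\bibitem{Mizuta} Y.~Mizuta, \emph{Minimally semi-fine limits of Green potentials of general order}, Hiroshima Math. J. \textbf{12} (1982), 505--511.

\bibitem{Naim} L.~Na\"im, \emph{Sur le r\^ole de la fronti\`ere de R.~S. Martin dans la th\'eorie du potentiel}, Ann. Inst. Fourier (Grenoble) \textbf{7} (1957), 183--281.

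\bibitem{Nikishin} E.~M. Nikishin, \emph{Resonance theorems and superlinear operators}, Uspekhi Mat. Nauk \textbf{25} (1970), no.~6, 129--191.

\bibitem{OP} L.~Orsina and A.~C. Ponce, \emph{Hopf potentials for the Schr\"odinger operator}, Anal. PDE \textbf{11} (2018), 2015--2047.

\bibitem{PW} A.~C. Ponce and N.~Wilmet, \emph{The Hopf lemma for the Schr\"odinger operator}, Adv. Nonlinear Stud. \textbf{20} (2020), 459--475; arXiv:2001.03341.

\bibitem{PW2} A.~C. Ponce and N.~Wilmet, \emph{A representation formula for the distributional normal derivative}, arXiv:2009.02977.

\bibitem{VY} L.~V\'eron and C.~Yarur, \emph{Boundary value problems with measures for elliptic equations with singular potentials}, with an appendix by A.~Ancona, J. Funct. Anal. \textbf{262} (2012), 733--772.

\bibitem{Zhao} Z.~Zhao, \emph{Green function for Schr\"odinger operator and conditioned Feynman--Kac gauge}, J. Math. Anal. Appl. \textbf{116} (1986), 309--334.

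\end{thebibliography}

\end{document}
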